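\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\numberwithin{equation}{section}

\begin{document}

\title[Dense ideals on pseudoconvex domains]{Dense ideals in the Hardy space of a smooth pseudoconvex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the topological Nullstellensatz for the Hardy space of every smoothly bounded pseudoconvex domain $\Omega\subset\C^n$: functions holomorphic near $\oO$ generate a dense ideal in $H^2(\Omega)$ if and only if they have no common zero in $\Omega$. Nothing is assumed about the Levi form or about the zeros on the boundary. Density holds even in the Sobolev norms of order $s<1$, and it can fail for every $s>1$.
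\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex domain with $C^\infty$ boundary. For $s\geq0$ let $W^s(\Omega)$ be the $L^2$ Sobolev space, and put
$$
\cO^s(\Omega):=\cO(\Omega)\cap W^s(\Omega),\qquad A^\infty(\Omega):=\cO(\Omega)\cap C^\infty(\oO).
$$
Then $\cO^0(\Omega)$ is the Bergman space and $\cO^{1/2}(\Omega)$ is the Hardy space $H^2(\Omega)$, with an equivalent norm. It is a known consequence of Kohn's estimates \cite{Kohn} that $A^\infty(\Omega)$ is dense in each $\cO^s(\Omega)$; see \cite{Catlin} and \cite[Section 5.1]{Straube}. For a finite family $g=(g_1,\dots,g_l)$ of functions holomorphic near $\oO$ we write
$$
\langle g\rangle:=g_1A^\infty(\Omega)+\dots+g_lA^\infty(\Omega).
$$

A common zero in $\Omega$ prevents $\langle g\rangle$ from being dense in $H^2(\Omega)$. In the unit disc this is the only obstruction, since $z-\zeta$ is an outer function when $|\zeta|=1$. The corresponding statement in several variables is called the topological Nullstellensatz. It is tied to the classification of Hilbert modules by Douglas, Paulsen, Sah and Yan \cite{DPSY}: Gelca \cite{Gelca} reduced to it the conjecture of Douglas and Paulsen on closures of polynomial ideals. Putinar and Salinas \cite{PS} studied it in Bergman spaces. On smoothly bounded pseudoconvex domains, Putinar \cite{Putinar} and Amar \cite{Amar} obtained density under additional geometric hypotheses on the zero set. Recently Chen, Guo and Wang \cite{CGW} removed all hypotheses on the zero set for strongly pseudoconvex domains with real-analytic boundary, and for products of such domains. Their proof uses holomorphic support functions and subanalytic geometry, and neither is available on a general smooth pseudoconvex domain. The $H^2$ corona theorems of Andersson \cite{Andersson} and Xing \cite{Xing} apply to weakly pseudoconvex domains, but they require $|g|$ to be bounded below. This leaves the following problem.

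\begin{question}\label{question}
Let $\Omega$ be any smoothly bounded pseudoconvex domain, and let $g_1,\dots,g_l$ be holomorphic near $\oO$, without common zeros in $\Omega$. Is $\langle g\rangle$ dense in $H^2(\Omega)$?
\end{question}

We show that the answer is yes. Since $\oO$ need not have a basis of Stein neighborhoods, we work on a connected Stein Riemann domain $X$ over $\C^n$ which contains a neighborhood of $\oO$ as an open subset. The main step concerns one irreducible component of the zero set.

\begin{proposition}\label{pr:main}
Let $Z\subset X$ be an irreducible analytic set with $Z\cap\Omega=\emptyset$, and let $0\leq s<1$. There are a finite family $G$ in $\cO(X)$ with zero set $Z$ and a function $f\in\cO(X)$, not identically zero on $Z$, such that $f$ lies in the closure of $\langle G\rangle$ in $W^s(\Omega)$.
\end{proposition}

Induction on the dimension of the zero set then gives our main theorem.

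\begin{theorem}\label{th:main}
Let $g_1,\dots,g_l$ be holomorphic near $\oO$ and let $0\leq s<1$. Then $\langle g\rangle$ is dense in $\cO^s(\Omega)$ if and only if $g_1,\dots,g_l$ have no common zero in $\Omega$. In particular this holds for the Hardy space $H^2(\Omega)$.
\end{theorem}

For an ideal $I\subset\C[z]$, let $[I]$ be the closure in $H^2(\Omega)$ of the ideal which $I$ generates in $A^\infty(\Omega)$. If polynomials are dense in $H^2(\Omega)$, this is the closure of $I$ itself. We obtain the analogue of the Douglas--Paulsen conjecture on all our domains.

\begin{corollary}\label{co:DP}
The ideal $[I]\cap\C[z]$ is the intersection of those primary components of $I$ whose zero sets meet $\Omega$. Thus $[I]\cap\C[z]=I$ exactly when the zero set of every associated prime of $I$ meets $\Omega$.
\end{corollary}

The bound on $s$ cannot be raised.

\begin{example}\label{ex}
For each $n\geq1$ there is a smoothly bounded convex domain $\Omega\subset\C^n$ on which $1-z_1$ has no zero, while $\langle1-z_1\rangle$ is not dense in $\cO^s(\Omega)$ for any $s>1$.
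\end{example}

\begin{remark}
We do not decide the case $s=1$. Product domains, which are treated in \cite{CGW}, have nonsmooth boundary and are not covered by Theorem \ref{th:main}.
\end{remark}

We multiply a holomorphic function by a cut-off and correct the product by a weighted $\db$-estimate. This is a standard route to density theorems; see \cite{BFW} for its use with singular weights. Here the cut-off is repeated on a long sequence of scales. It is almost holomorphic in the complex normal direction, which is possible because $Z$ stays outside $\Omega$. Each step requires Kohn's Sobolev estimate with a weight adapted to the current scale, and with a constant independent of that weight.

To state this estimate, fix $m=n+1$. Below, $\partial^\alpha$ is a derivative in the $2n$ real coordinates, and for $h>0$ and a constant vector $\gamma\in\C^n$ we put
$$
|u|_h^2=\sum_{|\alpha|\leq m}h^{2|\alpha|}|\partial^\alpha u|^2,\qquad
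\partial_\gamma=\sum_j\gamma_j\frac{\partial}{\partial z_j},\qquad
L_\varphi(\gamma)=\sum_{j,k}\varphi_{j\bar k}\gamma_j\bar\gamma_k .
$$

\begin{proposition}\label{pr:Kohn}
There are constants $c_0,C_0>0$, depending only on $\Omega$, with the following property. Let $0<h\leq c_0$, and let $\varphi\in C^\infty(\oO)$ be real. Assume that for all $\gamma$
\begin{gather}
h|\nabla\varphi|\leq1,\qquad c_0^{-2}|\gamma|^2\leq L_\varphi(\gamma)\leq h^{-2}|\gamma|^2,\label{eq:K1}\\
h^{|\alpha|}|\partial^\alpha\partial_\gamma\varphi|\leq c_0L_\varphi(\gamma)^{1/2},\qquad 1\leq|\alpha|\leq m.\label{eq:K2}
\end{gather}
Let $v=\sum v_jd\bar z_j$ be smooth and $\db$-closed in $\Omega$, and let $V\in L^2(\Omega)$ satisfy, for all $\gamma$,
\begin{equation}\label{eq:K3}
h^{|\alpha|}\Big|\sum_j(\partial^\alpha v_j)\bar\gamma_j\Big|\leq V\,L_\varphi(\gamma)^{1/2},\qquad|\alpha|\leq m .
\end{equation}
Then $\db u=v$ has a solution with $\int_\Omega|u|_h^2e^{-\varphi}\leq C_0\int_\Omega V^2e^{-\varphi}$.
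\end{proposition}

Section 2 contains the proof of Proposition \ref{pr:Kohn}. In Section 3 we construct the cut-offs and the weights and carry out the iteration which proves Proposition \ref{pr:main}. Theorem \ref{th:main} and Corollary \ref{co:DP} are deduced in Section 4, and Example \ref{ex} is given in Section 5.

\section{Proof of Proposition \ref{pr:Kohn}}

We follow Kohn's commutator method \cite{Kohn}, keeping track of $h$ and $\varphi$. We need the following classical facts.

\begin{theorem}[see \cite{FK,Hormander}]\label{th:classical}
Let $\Omega'$ be smoothly bounded and strongly pseudoconvex, let $\varphi\in C^\infty(\overline{\Omega'})$ be real, and take norms and adjoints in $L^2(\Omega',e^{-\varphi})$. Every $(0,1)$-form $\beta\in\operatorname{Dom}\db^*$ which is smooth up to the boundary satisfies
$$
\int_{\Omega'}L_\varphi(\beta)e^{-\varphi}\leq\|\db\beta\|^2+\|\db^*\beta\|^2 .
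$$
If $v$ is a $\db$-closed $(0,1)$-form, smooth up to the boundary, there is such a $\beta$ with $\db\beta=0$ and $\db\db^*\beta=v$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:Kohn}]
Choose a smooth defining function $r$ which, inside $\Omega$ and near $\partial\Omega$, equals $-e^{-|z|^2}\operatorname{dist}(z,\partial\Omega)$. By Oka's lemma, $\Omega'=\{r<-\eta\}$ is strongly pseudoconvex for small $\eta>0$. It suffices to solve the problem on $\Omega'$ with a constant independent of $\eta$, and then to take a weak limit. In this proof, implied constants depend only on $\Omega$, and $c_0\leq 1$.

Take $\beta$ from Theorem \ref{th:classical} and put
$$
u=\db^*\beta=\vartheta\beta+\sum\varphi_j\beta_j,\qquad\vartheta\beta:=-\sum\partial\beta_j/\partial z_j .
$$
Fix finitely many smooth real vector fields $T_i$ on $\oO$ such that $T_ir=0$ near $\partial\Omega$, and such that at each point they span either the whole tangent space or the hyperplane $\ker dr$. They act on forms coefficientwise. Let $D$ run over the operators $h^kT_{i_1}\cdots T_{i_k}$, $0\leq k\leq m$. With $\|\cdot\|$ the norm of $L^2(\Omega',e^{-\varphi})$, set
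$$
U^2=\sum_D\|Du\|^2,\qquad Y^2=\sum_D\int_{\Omega'}L_\varphi(D\beta)e^{-\varphi},\qquad\|u\|_h=\big\||u|_h\big\|,
$$
and define $\|\beta\|_h$ in the same way.

\emph{Normal derivatives.} The operator $\db$ on functions and the operator $(\db,\vartheta)$ on $(0,1)$-forms have injective symbols. Hence each first derivative of $u$ is a combination, with fixed smooth coefficients, of the $T_iu$ and of $v$. Likewise, each first derivative of $\beta$ is a combination of the $T_i\beta$ and of $\vartheta\beta=u-\sum\varphi_j\beta_j$. By \eqref{eq:K1}--\eqref{eq:K3} we have $|h\varphi_j|_h\lesssim1$ and $|hv|_h\lesssim V$. Induction on the order of differentiation therefore gives the pointwise bounds
$$
|u|_h\lesssim\sum_D|Du|+V,\qquad|\beta|_h\lesssim\sum_D|D\beta|+h|u|_h .
$$
Using $h\leq c_0$ and the lower bound for $L_\varphi$, we get
\begin{equation}\label{eq:normal}
\|u\|_h\lesssim U+\|V\|,\qquad\|\beta\|_h\lesssim c_0Q,\qquad\text{where }Q:=U+Y+\|V\| .
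\end{equation}

\emph{Tangential derivatives.} Add to $T_i$ a fixed smooth matrix, so that the resulting operator $\widetilde T_i$ on forms satisfies $\sum_jr_j(\widetilde T_i\beta)_j=T_i(\sum_jr_j\beta_j)$ near $\partial\Omega$. Let $\widetilde D$ be $D$ with each $T_i$ replaced by $\widetilde T_i$. Then $\widetilde D\beta\in\operatorname{Dom}\db^*$. If $D$ has order $k$, then $\beta'=\widetilde D\beta-D\beta$ is $h^k$ times a fixed operator of order $k-1$ applied to $\beta$. So \eqref{eq:K1} gives
\begin{equation}\label{eq:beta'}
|\nabla\beta'|+|\nabla\varphi||\beta'|+L_\varphi(\beta')^{1/2}\lesssim|\beta|_h .
\end{equation}
The commutators of $D$ with $\db$ and $\vartheta$ are $h^k$ times fixed operators of order $k$. By Leibniz' rule, $D(\sum\varphi_j\beta_j)-\sum\varphi_jD\beta_j$ is a sum of terms $\sum_j(D'\varphi_j)(D''\beta_j)$, where $D'$ has positive order. By \eqref{eq:K2}, each such term is $\lesssim c_0L_\varphi(D''\beta)^{1/2}$. Altogether,
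\begin{equation}\label{eq:comm}
\|\db\widetilde D\beta\|+\|\db^*\widetilde D\beta-Du\|\lesssim\|\beta\|_h+c_0Y\lesssim c_0Q .
\end{equation}
Theorem \ref{th:classical} applied to $\widetilde D\beta$, together with \eqref{eq:beta'}, now yields $Y\lesssim U+c_0Q$. If $c_0$ is small, it follows that $Q\lesssim U+\|V\|$.

Finally, by \eqref{eq:comm}, integration by parts and \eqref{eq:normal},
\begin{align*}
\|Du\|^2&=(\db Du,\widetilde D\beta)+O(c_0Q^2)\\
&=(Dv,\widetilde D\beta)+O(\|u\|_h\|\beta\|_h)+O(c_0Q^2)\lesssim\|V\|Q+c_0Q^2,
\end{align*}
where the last step uses \eqref{eq:K3} and \eqref{eq:beta'}. Summing over $D$ and taking $c_0$ small gives $U\lesssim\|V\|$. By \eqref{eq:normal}, $\|u\|_h\lesssim\|V\|$.
\end{proof}

\section{Proof of Proposition \ref{pr:main}}

Let $c\geq1$ be the codimension of $Z$. We first choose equations for $Z$ which grow at the same rate in all directions normal to $Z$. Since $X$ is Stein, there are finitely many $g_i\in\cO(X)$ with common zero set $Z$ whose differentials have rank $c$ at some regular point of $Z$. For $I=(i_1<\dots<i_c)$ put $dg_I=dg_{i_1}\wedge\dots\wedge dg_{i_c}$ and
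$$
\Gamma_I=\sum_{k=1}^c(-1)^{k-1}g_{i_k}\,dg_{i_1}\wedge\dots\wedge\widehat{dg_{i_k}}\wedge\dots\wedge dg_{i_c}.
$$
Let $G=(G_1,\dots,G_N)$ consist of all coefficients of the $\Gamma_I$ and all squares $g_i^2$. Its zero set is $Z$. We regard $dG$ as the vector of all $\partial G_i/\partial z_j$. After multiplying the $g_i$ by a small constant, we have $|G|\leq1$ and $|dG|\leq1/2$ on $\oO$.

\begin{lemma}\label{le:G}
The vector $dG$ is not identically zero on $Z$. If $z\in Z$ and $dG(z)\neq0$, then $Z$ is smooth at $z$, and at this point
$$
|dG|^2=c\sum_I|dg_I|^2,\qquad|\partial_\gamma G|=c^{-1/2}\,|dG|\operatorname{dist}(\gamma,T_zZ).
$$
\end{lemma}

\begin{proof}
On $Z$ we have $d(g_i^2)=0$, and $\partial_\gamma\Gamma_I$ is the contraction of $dg_I$ with $\gamma$. So $dG(z)\neq0$ exactly when some $dg_I(z)\neq0$. In that case $Z$, which has pure codimension $c$, coincides near $z$ with the manifold $\{g_i=0,\ i\in I\}$. Every $dg_{I'}(z)$ is then a multiple of the wedge product of an orthonormal basis of the conormal space. Its contraction with $\gamma$ has length $|dg_{I'}|\operatorname{dist}(\gamma,T_zZ)$, and both formulas follow.
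\end{proof}

From now on implied constants may depend on $\Omega$, the $g_i$, $s$ and the order of differentiation, and on nothing else unless we say so. For $0<\ve\leq1/5$ and $R>0$ put
$$
\mu=|dG|^2+\ve^2,\qquad\rho=|G|/\sqrt\mu,\qquad K=\{z\in\oO:\ |dG|\geq\ve,\ |G|\leq2R|dG|\}.
$$
Note that $\mu\leq1$ on $\oO$ and $\rho\leq2R$ on $K$. The next lemma provides an almost holomorphic normal coordinate on $K$. It is the only place where $Z\cap\Omega=\emptyset$ is used.

\begin{lemma}\label{le:w}
There is an integer $P\geq3$ such that, for small $\ve$ and $R\leq\ve^P$, the set $K$ lies within distance $O(R)$ of $\partial\Omega$, and there is a smooth function $w$ on the $R$-neighborhood of $K$ with the following properties.
\begin{enumerate}
\item On $K$ we have $|w|\lesssim\rho$ and $\operatorname{Re}w\leq O(R^2)$.
\item $|\partial^\alpha w|\lesssim\ve^{1-|\alpha|}$ for $|\alpha|\geq1$, and $R^{|\alpha|}|\partial^\alpha\db w|\lesssim R$ for all $\alpha$.
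\item If $z_0\in K$, then $|dw-\partial r(z_0)|\lesssim(R/\ve)^{1/2}$ on the ball $B(z_0,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z\cap\oO=\emptyset$, then $K$ is empty for small $\ve$. Otherwise {\L}ojasiewicz's inequality gives $\operatorname{dist}(z,Z)^{N_0}\lesssim|G(z)|$ on $\oO$ for some integer $N_0$. Take $P=\max(3,2N_0)$.

Let $z_0\in K$, and let $z'$ be a nearest point of $Z$. Then $|z_0-z'|\lesssim\ve^2$, so $|dG(z')|\geq|dG(z_0)|/2\geq\ve/2$. The vector $z_0-z'$ is normal to $Z$. Lemma \ref{le:G} and Taylor's formula therefore give $|G(z_0)|\gtrsim|dG(z_0)||z_0-z'|$, that is,
\begin{equation}\label{eq:dist}
\operatorname{dist}(z_0,Z)\lesssim\rho(z_0)\leq2R .
\end{equation}
As $Z\cap\Omega=\emptyset$, the same bound holds for $\operatorname{dist}(z_0,\partial\Omega)$.

By Lemma \ref{le:G}, $|dg_I(z')|\gtrsim\ve$ for some $I$. So the least singular value of $(dg_i(z'))_{i\in I}$ on the normal space is $\gtrsim\ve$. By the implicit function theorem, in a neighborhood of $z'$ of size comparable to $\ve$, the set $\{g_i=0,\ i\in I\}$ is a connected holomorphic graph over $T_{z'}Z$, with derivatives of order $k\geq1$ bounded by $O(\ve^{1-k})$. It coincides there with $Z$. Hence the nearest point projection $\pi$ onto $Z$ is smooth on a ball around $z'$ of radius comparable to $\ve$. This ball contains $B(z_0,R)$, and on it $|\partial^\alpha\pi|\lesssim\ve^{1-|\alpha|}$ for $|\alpha|\geq1$. Define
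$$
w(z)=\sum_jr_j(\pi(z))\,(z_j-\pi_j(z)).
$$
We have $r(z)=r(\pi(z))+2\operatorname{Re}w(z)+O(R^2)$, where $r(\pi(z))\geq0$, and $r\leq0$ on $K$. With \eqref{eq:dist} this proves (1). The first part of (2) follows from the bounds for $\pi$.

Let $z\in B(z_0,R)$, and let $\nu(z)$ be the covector $\partial r(\pi(z))$ composed with the orthogonal projection onto $T_{\pi(z)}Z$. The restriction of $r$ to the graph is nonnegative, has second derivatives $O(1/\ve)$, and is $O(R)$ at $\pi(z)$. Taylor's formula with a step of length $(R\ve)^{1/2}$ bounds its gradient at $\pi(z)$, and we get
$$
|\nu|\lesssim(R/\ve)^{1/2},\qquad|\nabla\nu|\lesssim1/\ve .
$$
Since $d\pi$ takes values in $T_{\pi(z)}Z$,
$$
dw=\partial r(\pi(z))-\nu(d\pi)+\sum_j(z_j-\pi_j)\,d(r_j\circ\pi).
$$
This proves (3). The first term has type $(1,0)$. The last term is $O(R)$ and has gradient $O(1)$. At points of $Z$ the map $d\pi$ is complex linear, so $\db\pi=O(R/\ve)$, with gradient $O(1/\ve)$. Since $R\leq\ve^3$, the form $\nu(\db\pi)$ is $O(R)$ and has gradient $O(1)$. This proves the second part of (2) for $|\alpha|\leq1$. For $|\alpha|\geq2$ it follows from the first part, because $(R/\ve)^2\leq R$.
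\end{proof}

Our weights and cut-offs are built from the holomorphic vectors
$$
J_\tau=(G,\ \tau\,dG,\ \tau\ve),\qquad\psi_\tau=\log|J_\tau|^2=\log\big(\tau^2\mu\,(1+\rho^2/\tau^2)\big).
$$

\begin{lemma}\label{le:weights}
Let $F$ be a fixed smooth function on the projective space containing the points $[J_\tau]$, and let $0<\tau\leq\ve$. On $\oO$ we have
\begin{align*}
\tau^{|\alpha|}|\partial^\alpha\psi_\tau|&\lesssim1,&\tau^{|\alpha|}|\partial^\alpha\partial_\gamma\psi_\tau|&\lesssim L_{\psi_\tau}(\gamma)^{1/2}+|\gamma|&&(|\alpha|\geq1),\\
\tau^{|\alpha|}|\partial^\alpha F([J_\tau])|&\lesssim1,&\tau^{|\alpha|}|\partial^\alpha\partial_\gamma F([J_\tau])|&\lesssim L_{\psi_\tau}(\gamma)^{1/2}+|\gamma|&&(|\alpha|\geq0).
\end{align*}
\end{lemma}

\begin{proof}
Write $J=J_\tau$. Since $\tau|dG|\leq|J|$ and $\tau^2\leq\tau\ve\leq|J|$, we have $\tau^{|\alpha|}|\partial^\alpha J|\lesssim|J|$. This gives the two estimates on the left.

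Fix a point $z_0$, let $\ell$ be the constant $\partial_\gamma\psi_\tau(z_0)$, and put
$$
H=\partial_\gamma J-\ell J=(H',\ \tau\,dH',\ -\ell\tau\ve),\qquad H'=\partial_\gamma G-\ell G .
$$
At $z_0$ we have $H\perp J$, so $|H|/|J|=L_{\psi_\tau}(\gamma)^{1/2}$ there. For $|\alpha|\geq1$, each component of $\tau^{|\alpha|}\partial^\alpha H$ is either bounded by $|\tau\,dH'|\leq|H|$ or is $O(\tau^2|\gamma|+\tau^2|\ell|)$. Moreover $\tau^2|\ell|\leq|H|$. Thus, at $z_0$,
$$
\tau^{|\alpha|}|\partial^\alpha H|\lesssim|J|\big(L_{\psi_\tau}(\gamma)^{1/2}+|\gamma|\big)\qquad\text{for all }\alpha .
$$
Regard $F$ as a function of homogeneous coordinates $\zeta$, so that $\sum\zeta_iF_{\zeta_i}=0$. Then
$$
\partial_\gamma\psi_\tau=\ell+\frac{\sum_iH_i\bar J_i}{|J|^2},\qquad\partial_\gamma F([J])=\sum_iF_{\zeta_i}(J)H_i .
$$
Differentiating these identities at $z_0$ gives the estimates on the right.
\end{proof}

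We now fix the constants
$$
\kappa=\frac{1-s}4,\qquad M=4n+4,\qquad\lambda=\frac{\kappa}{2M+2},
$$
and an integer $A\geq(M+1)/\lambda$. For a small $q\in(0,1/2)$, to be chosen in the next lemma, put $t=q^{-2M-4}$. We measure the size of a function near $Z$, at the scale $R$, by
$$
E(f;R,B)=\int_\Omega|f|_R^2\,(1+\rho^2/R^2)^{-A}\mu^{-B}e^{-t|z|^2}.
$$
The factor $\mu^{-B}$ takes care of the region where $dG$ is small. Lowering $B$ slightly reduces the contribution of that region by a large factor.

\begin{lemma}\label{le:step}
One can choose $q$ so that the following holds. For every $B_*$ there are $\ve_0,C_*>0$ such that, whenever
$$
\ve\leq\ve_0,\quad R\leq\ve^P,\quad\kappa\leq a\leq M,\quad M+1\leq B'\leq B\leq B_*,\quad\ve^{B-B'}\leq q^{2M+2},
$$
each $f\in\cO^m(\Omega)$ can be written $f=f^\flat+f^\sharp$ with $f^\flat,f^\sharp\in\cO^m(\Omega)$ and
\begin{align}
E(f^\sharp;qR,B')&\leq q^{2(a+1-\kappa)}E(f;R,B),\label{eq:step1}\\
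\|f^\flat\|_{W^s}^2&\leq C_*R^{-2(s+a+\kappa)}E(f;R,B).\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
Put $h=qR$, $\tau=q^{1-\lambda}R$ and $E=E(f;R,B)$, so that $h<\tau<R$. The implied constants below do not depend on $q$, $t$, $a$ or $B_*$, provided $\ve_0$ is small in terms of $q$ and $B_*$. We shall use repeatedly that
\begin{equation}\label{eq:mu}
\mu^{-B'}\leq\mu^{-B}\ \text{ on }\oO,\qquad\mu^{-B'}\leq q^{2M+2}\mu^{-B}\ \text{ where }|dG|\leq2\ve .
\end{equation}
The second inequality holds because there $\mu\leq5\ve^2\leq\ve$.

\emph{Step 1: the cut-off.} Fix a smooth $\theta:[0,\infty]\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty]$. Let
$$
\chi=\theta\Big(\frac{|G|}{R|dG|}\Big)\,\theta\Big(\frac{2\ve}{|dG|}\Big),
$$
with $\chi=0$ where $dG=0$. Then $\chi=F([J_R])$ for a fixed smooth $F$, and the support of $\chi$ in $\oO$ lies in $K$. Let
$$
\Phi(\zeta)=\Big(1-\Big(\frac{\zeta}{\zeta-1}\Big)^A\Big)^2,\qquad\Psi=\chi\,\Phi(w/\tau).
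$$
By Lemma \ref{le:w}(1), $\operatorname{Re}w/\tau\leq1/2$ on $K$. For $\operatorname{Re}\zeta\leq1/2$ and $k\leq m+1$,
$$
|\Phi^{(k)}(\zeta)|\lesssim(1+|\zeta|)^{-2},\qquad|(1-\Phi)^{(k)}(\zeta)|\lesssim|\zeta|^{A-k}.
$$
Also $h^{|\alpha|}|\partial^\alpha(w/\tau)|\lesssim h/\tau$ for $|\alpha|\geq1$. Hence $\Psi\in C^\infty(\oO)$, $|\Psi|_h\lesssim1$, and on $K$
\begin{equation}\label{eq:Phi}
|\Phi(w/\tau)f|_h\lesssim\frac{|f|}{(1+|w|/\tau)^2}+q|f|_R,\qquad|1-\Phi(w/\tau)|_h\lesssim\Big(\frac{h+\rho}{\tau}\Big)^A .
\end{equation}

\emph{Step 2: the weight.} Define $\varphi$ by
$$
e^{-\varphi}=(1+\rho^2/\tau^2)^{-a}(1+\rho^2/R^2)^{-\kappa}\mu^{-B'}e^{-t|z|^2}.
$$
Up to a constant, $\varphi=a\psi_\tau+\kappa\psi_R+(B'-a-\kappa)\log\mu+t|z|^2$. All four terms are plurisubharmonic, so
\begin{equation}\label{eq:Levi}
L_\varphi(\gamma)\geq\kappa L_{\psi_\tau}(\gamma)+\kappa L_{\psi_R}(\gamma)+t|\gamma|^2 .
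\end{equation}
We have $|\partial^\alpha\log\mu|\lesssim\ve^{-|\alpha|}$ for $|\alpha|\geq1$. By Lemma \ref{le:weights} and \eqref{eq:Levi}, the quantities
$$
h|\nabla\varphi|,\qquad h^2|\nabla^2\varphi|,\qquad h^{|\alpha|}|\partial^\alpha\partial_\gamma\varphi|\,L_\varphi(\gamma)^{-1/2}\quad(1\leq|\alpha|\leq m)
$$
are all $\lesssim h/\tau+B_*h/\ve^2+th\leq q^\lambda+(B_*+t)\ve$. So \eqref{eq:K1} and \eqref{eq:K2} hold if first $q$ and then $\ve_0$ are small enough.

\emph{Step 3: the correction.} Consider the closed form
$$
v=\db(\Psi f)=f\,\Phi(w/\tau)\,\db\chi+f\chi\,\Phi'(w/\tau)\,\db w/\tau .
$$
Let $S\subset K$ be the support of $d\chi$ in $\oO$. We apply Lemma \ref{le:weights} to the real function $\chi$ in the first term, and Lemma \ref{le:w}(2) to the second term. In view of \eqref{eq:Levi}, condition \eqref{eq:K3} holds with
$$
V\lesssim\mathbf 1_S\,|\Phi(w/\tau)f|_h+\mathbf 1_K\,t^{-1/2}(R/\tau)\,|f|_h .
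$$
We claim that
\begin{equation}\label{eq:V}
\int_\Omega V^2e^{-\varphi}\lesssim q^{2a+2-\kappa}E .
\end{equation}
Recall that $\rho\leq2R$ on $K$. Since $t^{-1}(R/\tau)^2\leq q^{2M+2}$, the second term of $V$ contributes $O(q^{2M+2}E)$. By \eqref{eq:mu}, so does the part of $S$ where $|dG|\leq2\ve$. On the remaining part $S'$ of $S$ we have $|G|\geq R|dG|$. Hence $\rho\geq R/2$ and
\begin{equation}\label{eq:S'}
e^{-\varphi}\lesssim(\tau/R)^{2a}\mu^{-B}e^{-t|z|^2}\quad\text{on }S' .
\end{equation}

Cover $S'$ by balls $B(z_i,R)$, $z_i\in S'$, whose doubles have bounded overlap. On each double, $\rho\lesssim R$, and $\mu^{-B}e^{-t|z|^2}$ varies by at most a factor $2$ if $\ve_0$ is small. By Lemma \ref{le:w}(3), on $B(z_i,R)$ the function $w$ differs from $w(z_i)+\partial r(z_i)(z-z_i)$ by $O(R\ve)$, which is at most $\tau$ for small $\ve_0$. Since $|\partial r(z_i)|\gtrsim1$, this gives the first of the estimates
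$$
\int_{B(z_i,R)}\frac{1}{(1+|w|/\tau)^{4}}\lesssim\tau^2R^{2n-2},\qquad
\sup_{\Omega\cap B(z_i,R)}|f|^2\lesssim R^{-2n}\int_{\Omega\cap B(z_i,2R)}|f|_R^2 .
$$
The second is the rescaled Sobolev inequality, valid since $m>n$. Combine them with \eqref{eq:Phi}, \eqref{eq:S'} and $q\leq\tau/R$. We find that $S'$ contributes
$$
O\big((\tau/R)^{2a+2}E\big)=O\big(q^{2a+2-\kappa}E\big),
$$
which proves \eqref{eq:V}. Proposition \ref{pr:Kohn} now gives $u$ with $\db u=v$ and
\begin{equation}\label{eq:u}
\int_\Omega|u|_h^2e^{-\varphi}\lesssim q^{2a+2-\kappa}E .
\end{equation}
Put $f^\flat=\Psi f-u$ and $f^\sharp=(1-\Psi)f+u$. Both belong to $\cO^m(\Omega)$.

\emph{Step 4: the two estimates.} Since $A\geq a+\kappa$, the weight in $E(\,\cdot\,;h,B')$ is at most $e^{-\varphi}$. So $E(u;h,B')$ is bounded by \eqref{eq:u}. To bound $E((1-\Psi)f;h,B')$ we compare its integrand with that of $E$ on three regions.

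Where $|dG|\leq2\ve$, the ratio is $O(q^{2M+2})$ by \eqref{eq:mu}. Where $|dG|>2\ve$ and $|G|\geq R|dG|$, we have $\rho\geq R/2$, and the ratio is $O(q^{2A})$. On the remaining open set, $\chi=1$ and $\rho\leq R$. There the second estimate in \eqref{eq:Phi} shows that the ratio is $O((h/\tau)^{2A})=O(q^{2\lambda A})$. Since $\lambda A\geq M+1$, all three ratios are $O(q^{2M+2})$. Therefore
$$
E(f^\sharp;h,B')\leq Cq^{2a+2-\kappa}E
$$
with $C$ independent of $q$. We fix $q$ so small that also $Cq^\kappa\leq1$. This proves \eqref{eq:step1}.

From now on constants may depend on $q$. On $\oO$ we have $\mu(1+\rho^2/\tau^2)\leq2\tau^{-2}$, and similarly with $R$ in place of $\tau$. Since $B'\geq a+\kappa$, this gives $e^\varphi\lesssim R^{-2a-2\kappa}$. Also $\int_\Omega|\Psi f|_h^2\lesssim E$. By \eqref{eq:u}, $\int_\Omega|f^\flat|_h^2\lesssim R^{-2a-2\kappa}E$, and \eqref{eq:step2} follows from $\|f^\flat\|_{W^s}\lesssim\|f^\flat\|_{L^2}^{1-s}\|f^\flat\|_{W^1}^s$.
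\end{proof}

The last lemma says that a function which is very small near $Z$ is close to the ideal. We use the Koszul complex as in \cite{Hormander67}, in the notation of \cite{Andersson04}. We also use Kohn's theorem \cite{Kohn}: for $k\geq1$, every $\db$-closed $(0,k)$-form $v$ in $W^1(\Omega)$ is $\db u$ for some $u$ with $\|u\|_{W^1}\lesssim\|v\|_{W^1}$.

\begin{lemma}\label{le:division}
Let $f\in\cO^1(\Omega)$ and $0<\delta\leq1$. There is $f^*\in\cO^1(\Omega)$ with
$$
f-f^*\in\sum_iG_i\,\cO^1(\Omega),\qquad\|f^*\|_{W^1}\lesssim\delta^{-2n-1}\|f\|_{W^1(\Omega\cap\{|G|<\delta\})}.
$$
\end{lemma}

\begin{proof}
Work in the exterior algebra generated by the $d\bar z_j$ and by symbols $e_1,\dots,e_N$. Give a $(0,k)$-form of degree $k+d$ in the $e_i$ the total degree $d$. Let $\iota$ be the antiderivation with $\iota e_i=G_i$, and let $\mathcal D=\iota-\db$, so that $\mathcal D^2=0$.

We first observe the following. Suppose $\omega\in W^1$ has total degree $d\geq0$ and $\mathcal D\omega$ contains no $d\bar z_j$. Then $\omega=\omega_0+\mathcal D\xi$, where $\omega_0$ is holomorphic and contains no $d\bar z_j$, and $\|\omega_0\|_{W^1}+\|\xi\|_{W^1}\lesssim\|\omega\|_{W^1}$. Indeed, the component of $\omega$ of highest form degree $k$ is $\db$-closed. If $k\geq1$, write it as $-\db\xi'$ by Kohn's theorem. Replacing $\omega$ by $\omega-\mathcal D\xi'$ lowers $k$, and we repeat.

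Off $Z$ put $\sigma=|G|^{-2}\sum\bar G_ie_i$ and $\Sigma=\sum_{k=0}^n\sigma\wedge(\db\sigma)^k$. Then $\mathcal D\Sigma=1$. With $\chi_\delta=\theta(2|G|/\delta)$, set
$$
\omega'=(1-\chi_\delta)f\,\Sigma,\qquad\omega=f-\mathcal D\omega'=\chi_\delta f-f\,\db\chi_\delta\wedge\Sigma .
$$
Both are in $W^1$, and $\mathcal D\omega=0$. The form $\db\chi_\delta\wedge\Sigma$ is supported where $\delta/2\leq|G|\leq\delta$. It is $O(\delta^{-2n})$ and has gradient $O(\delta^{-2n-1})$. The observation with $d=0$ gives $\omega=f^*+\mathcal D\xi$, where $f^*$ satisfies the stated estimate. Now $\mathcal D(\omega'+\xi)=f-f^*$. The observation with $d=1$, applied to $\omega'+\xi$, gives $U_i\in\cO^1(\Omega)$ with $f-f^*=\mathcal D(\sum U_ie_i)=\sum G_iU_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
By Lemma \ref{le:G}, some $b=\partial G_i/\partial z_k$ is not identically zero on $Z$. Fix an integer $L\geq2e^{M/\kappa}$ and put
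$$
B_*=(2M+2)LP+M+1,\qquad f=b^{B_*+m+1}.
$$
Let $p$ be a large integer. All constants below are independent of $p$. Put
$$
\ve=q^p,\qquad j_0=Pp,\qquad R_j=q^j,\qquad B_j=B_*-\frac{(2M+2)(j-j_0)}p,
$$
and define $y_{j_0}=1$, $y_{j+1}=y_j+\kappa/(j+1)$. Let $j_1$ be the first index with $y_{j_1}\geq M$. Since $y_j\geq1+\kappa\log\frac{j+1}{j_0+1}$, we have $j_1\leq Lj_0$. Thus $B_j\geq M+1$ and $R_j\leq\ve^P$ for $j_0\leq j\leq j_1$. Moreover $\ve^{B_j-B_{j+1}}=q^{2M+2}$.

We have $|f|_R^2\lesssim|b|^2\mu^{B_*}$ and $\rho\geq|G_i|$. Hence, for $R\leq1$,
$$
E(f;R,B_*)\lesssim\int_\Omega\frac{|b|^2}{(1+|G_i|^2/R^2)^2}\leq R^2\int_\Omega\Delta\log(R^2+|G_i|^2)\lesssim R^2 .
$$
The last step holds because the subharmonic functions $\log(R^2+|G_i|^2)$ are bounded in $L^1$ on a neighborhood of $\oO$. So $f_{j_0}:=f$ satisfies the case $j=j_0$ of
\begin{equation}\label{eq:ind}
E(f_j;R_j,B_j)\leq C_1R_j^{2y_j}.
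\end{equation}

Suppose that \eqref{eq:ind} holds for some $j<j_1$. Apply Lemma \ref{le:step} to $f_j$ with $R=R_j$, $B=B_j$, $B'=B_{j+1}$ and $a=y_j-1+2\kappa\in[\kappa,M]$. Put $f_{j+1}=f_j^\sharp$. By \eqref{eq:step1},
$$
E(f_{j+1};R_{j+1},B_{j+1})\leq C_1q^{2(y_j+\kappa)}q^{2jy_j}=C_1R_{j+1}^{2y_{j+1}},
$$
so \eqref{eq:ind} persists with the same constant. By \eqref{eq:step2},
$$
\|f_j-f_{j+1}\|_{W^s}\lesssim R_j^{y_j-s-a-\kappa}=R_j^{1-s-3\kappa}=R_j^\kappa .
$$
Summing the geometric series gives $\|f-f_{j_1}\|_{W^s}\lesssim R_{j_0}^\kappa$.

Finally let $R=R_{j_1}$. Where $|G|<R^2$ we have $\rho\leq R^2/\ve\leq R$. So \eqref{eq:ind} gives $\|f_{j_1}\|_{W^1(\Omega\cap\{|G|<R^2\})}\lesssim R^{M-1}$. By Lemma \ref{le:division} with $\delta=R^2$, the $W^1$-distance from $f_{j_1}$ to $\sum_\nu G_\nu\cO^1(\Omega)$ is $O(R^{M-4n-3})=O(R)$.

Letting $p\to\infty$, we see that $f$ lies in the $W^s$-closure of $\sum_\nu G_\nu\cO^1(\Omega)$. This is also the closure of $\langle G\rangle$, since $A^\infty(\Omega)$ is dense in $\cO^s(\Omega)$.
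\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:DP}}

\begin{proof}[Proof of Theorem \ref{th:main}]
The condition is necessary because evaluation at a point of $\Omega$ is continuous on $\cO^s(\Omega)$.

For the converse, let $X$ be the envelope of holomorphy of a connected neighborhood of $\oO$ on which the $g_i$ are holomorphic. It is a Stein Riemann domain containing that neighborhood, and the $g_i$ extend to $X$. Let $\widehat\Omega$ be the $\cO(X)$-convex hull of $\oO$. It is compact and has a basis of Stein neighborhoods.

Call a finite family $g'$ in $\cO(X)$ \emph{dense} if $\langle g'\rangle$ is dense in $\cO^s(\Omega)$. Multiplication by an element of $A^\infty(\Omega)$ is bounded on $W^s(\Omega)$. Hence the closure of $\langle g'\rangle$ is an $A^\infty(\Omega)$-module, and $g'$ is dense as soon as this closure contains $1$. If $g'$ and $g''$ are dense, so is the family of products $g'_ig''_k$, because the closure of its ideal contains each $g'_i$.

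Suppose that $g'$ is dense and vanishes, near $\widehat\Omega$, on the zero set of $g''$. By R\"uckert's Nullstellensatz and Cartan's Theorem B, all sufficiently long products of members of $g'$ lie in the ideal generated by $g''$ on a Stein neighborhood of $\widehat\Omega$. So $g''$ is dense. In particular, density depends only on the zero set.

Every analytic subset of $X$ is the zero set of a finite family in $\cO(X)$. Call it \emph{negligible} if such a family is dense. We have shown that finite unions of negligible sets are negligible, and so are analytic sets disjoint from $\widehat\Omega$.

We prove by induction on $\dim Z$ that every analytic set $Z\subset X$ disjoint from $\Omega$ is negligible, starting with the empty set. Only finitely many irreducible components of $Z$ meet $\widehat\Omega$, so we may assume that $Z$ is irreducible. Take $G$ and $f$ from Proposition \ref{pr:main}. The family $(G,f)$ has zero set $Z\cap\{f=0\}$, which has smaller dimension, so it is dense. Since $f$ lies in the closure of $\langle G\rangle$, the family $G$ is dense too. This completes the induction. Applying the result to the zero set of $g$ proves the theorem.
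\end{proof}

The passage from the Nullstellensatz to Corollary \ref{co:DP} follows \cite{DPSY,Gelca}.

\begin{proof}[Proof of Corollary \ref{co:DP}]
Take an irredundant primary decomposition of $I$. Write $I=I'\cap I''$, where $I'$ is the intersection of the components whose zero sets meet $\Omega$, and $I''$ is the intersection of the others. Theorem \ref{th:main} gives $1\in[I'']$. Since $I'I''\subset I$, we get $I'\subset[I]$.

Conversely, let $f\in[I]$ be a polynomial, and let $\mathfrak q$ be a primary component with a zero $z_0\in\Omega$. Ideals of $\cO_{z_0}$ are closed under uniform convergence near $z_0$, so $f\in I\cO_{z_0}$. The ring $\cO_{z_0}$ is faithfully flat over the localization of $\C[z]$ at $z_0$. Hence $Qf\in I\subset\mathfrak q$ for some polynomial $Q$ with $Q(z_0)\neq0$. As $Q$ is not in the radical of $\mathfrak q$, we have $f\in\mathfrak q$. Thus $f\in I'$.
\end{proof}

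\section{Example \ref{ex}}

Write $z=(z_1,z')$. Let $\psi$ be a smooth convex function on $[0,\infty)$ which vanishes on $[0,1]$ and is positive on $(1,\infty)$. The domain
$$
\Omega=\{z\in\C^n:\ |z_1|^2+\psi(|z'|^2)<1\}
$$
is convex and smoothly bounded, and $1-z_1$ has no zero in it. Its boundary contains the set $\{z_1=1,\ |z'|<1\}$, which has real codimension two in $\C^n$. By the trace theorem, the functional
$$
f\longmapsto\int_{|z'|<1}f(1,z')
$$
is continuous on $W^s(\Omega)$ for every $s>1$; when $n=1$ it is evaluation at $1$. It vanishes on $\langle1-z_1\rangle$ but not on the constant function $1$. So this ideal is not dense in $\cO^s(\Omega)$.

\begin{thebibliography}{99}

\bibitem{Amar} E. Amar, \emph{Outer ideals and division in $A^\infty(\Omega)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 609--623.

\bibitem{Andersson} M. Andersson, \emph{The $H^2$ corona problem and $\db_b$ in weakly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{342} (1994), 241--255.

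\bibitem{Andersson04} M. Andersson, \emph{Residue currents and ideals of holomorphic functions}, Bull. Sci. Math. \textbf{128} (2004), 481--512.

\bibitem{BFW} S. Biard, J. E. Forn\ae ss and J. Wu, \emph{Weighted-$L^2$ polynomial approximation in $\C$}, arXiv preprint, 2018.

\bibitem{Catlin} D. Catlin, \emph{Boundary behavior of holomorphic functions on pseudoconvex domains}, J. Differential Geom. \textbf{15} (1980), 605--625.

\bibitem{CGW} S. Chen, K. Guo and K. Wang, \emph{Density of ideals and the topological Hilbert Nullstellensatz in Hardy spaces}, arXiv:2612.24605.

\bibitem{DPSY} R. G. Douglas, V. I. Paulsen, C.-H. Sah and K. Yan, \emph{Algebraic reduction and rigidity for Hilbert modules}, Amer. J. Math. \textbf{117} (1995), 75--92.

\bibitem{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton Univ. Press, 1972.

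\bibitem{Gelca} R. Gelca, \emph{Rings with topologies induced by spaces of functions}, Houston J. Math. \textbf{21} (1995), 395--405.

\bibitem{Hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Hormander67} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{Kohn} J. J. Kohn, \emph{Global regularity for $\db$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\bibitem{Putinar} M. Putinar, \emph{On dense ideals in spaces of analytic functions}, Ann. Inst. Fourier \textbf{44} (1994), 1355--1366.

\bibitem{PS} M. Putinar and N. Salinas, \emph{Analytic transversality and Nullstellensatz in Bergman space}, Contemp. Math. \textbf{137} (1992), 367--381.

\bibitem{Straube} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev theory of the $\db$-Neumann problem}, European Math. Soc., 2010.

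\bibitem{Xing} X. Xing, \emph{The $H^p$-corona theorem on bounded pseudoconvex domains with $C^2$ boundary}, arXiv:2611.30323.

\end{thebibliography}

\end{document}
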